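\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The maximum number of independent sets in Abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact upper bound on the number of independent sets in a connected Abelian Cayley graph of order $2n$ and degree $d$. It holds once $d$ exceeds an absolute constant, however large $n$ is, and it is attained only by balanced blow-ups of cycles and by $K_{d,d}$. The only exceptions lie in an explicit family of graphs with fewer than $4.82d$ vertices. The proof combines containers for the boundaries of maximal independent sets with Grynkiewicz's version of Kneser's theorem for popular sums.
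\end{abstract}

\maketitle

\section{Introduction}

Write $i(G)$ for the number of \emph{independent sets} of a graph $G$, that is, of vertex sets spanning no edge. How large can $i(G)$ be when $G$ is $d$-regular and has $2n$ vertices? Answering a question of Granville, Alon~\cite{Alon} obtained the bound $2^{(1+o(1))n}$ as $d\to\infty$. The exact inequality
\begin{equation}\label{eq:KZ}
i(G)\le (2^{d+1}-1)^{n/d}
\end{equation}
is due to Kahn~\cite{Kahn} for bipartite graphs and to Zhao~\cite{Zhao} in general. Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} extended it to irregular graphs.

Disjoint unions of copies of $K_{d,d}$ attain \eqref{eq:KZ}, and much better bounds hold for graphs that expand. The model result is the asymptotic formula of Korshunov and Sapozhenko~\cite{KS} for the hypercube, which Sapozhenko~\cite{Sap} reproved by his container method. Galvin and Kahn~\cite{GK} adapted that method to $\Z^d$. We refer to~\cite{Park} for a survey, and to Hadas and Peled~\cite{HP} for recent work on regular bipartite graphs under expansion hypotheses.

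Abelian Cayley graphs need not expand. Nevertheless, Potukuchi and Yepremyan~\cite{PY} proved that a connected Abelian Cayley graph $\Gamma$ of order $2n$ and degree $\Omega(\log n\,(\log\log n)^{11})$ satisfies
\begin{equation}\label{eq:PY}
i(\Gamma)\le 2^{n+1}(1+o(1)).
\end{equation}
They conjectured that degree $(2+\epsilon)\log n$ is enough, where $\log=\log_2$. Here we prove the exact analogue of \eqref{eq:KZ} for these graphs, with a lower bound on the degree that does not depend on $n$.

\section{Our results}

Throughout, $\F$ is an Abelian group of order $2n$, where $n$ may be a half-integer, and $D=-D\subseteq\F\setminus\{0\}$ is a generating set of size $d$. The Cayley graph $\Gamma$ joins $v$ to $v+s$ for all $v\in\F$ and $s\in D$. Put
\[
\alpha=\sqrt{2^{d/2}-\tfrac34}+\tfrac12,\qquad \beta=\sqrt{2^{d/2}-\tfrac34}-\tfrac12,\qquad m=\frac{4n}{d},\qquad u=\frac{2n}{d}\,2^{-d/4}.
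\]
The \emph{blown-up cycle} $C_M[k]$, for $M\ge3$, is the Cayley graph of $\Z_M\times\Z_k$ with generators $\{\pm1\}\times\Z_k$.

Let $\Gamma^*=\Gamma$ if $\Gamma$ is bipartite. Otherwise let $\Gamma^*$ be the double cover $\Gamma\times K_2$, the Cayley graph of $\F\times\Z_2$ with generators $D\times\{1\}$. In both cases $\Gamma^*$ is connected and bipartite. A \emph{prism} $\Gamma_0\,\square\,K_2$ consists of two copies of a graph $\Gamma_0$ with corresponding vertices joined. We call $\Gamma$ \emph{exceptional} if $\Gamma^*$ is a prism with fewer than $4.82d$ vertices. In particular, no graph with $2n\ge4.82d$ is exceptional.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that every non-exceptional connected Abelian Cayley graph $\Gamma$ of order $2n$ and degree $d\ge d_0$ satisfies
\[
i(\Gamma)\le\begin{cases}\alpha^m+\beta^m&\text{if $\Gamma$ is bipartite,}\\ \alpha^m-\beta^m&\text{otherwise.}\end{cases}
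\]
Equality holds if and only if $\Gamma$ is isomorphic to $C_m[d/2]$ or to $K_{d,d}$.
\end{theorem}

The exception is needed, and $4.82$ cannot be replaced by $4.81$ (Appendix~\ref{app:prism}). The following weaker form has no exceptions.

\begin{corollary}\label{cor:main}
Every connected Abelian Cayley graph $\Gamma$ of order $2n$ and degree $d\ge d_0$ satisfies $i(\Gamma)\le 2^{n+1}e^{u}$. In particular, \eqref{eq:PY} holds whenever $d-4\log n+4\log\log n\to\infty$.
\end{corollary}

Blown-up even cycles show that the last condition is best possible; see \eqref{eq:plus}. So the constant $2$ conjectured in~\cite{PY} is too small in general.

We also prove a stability result. Call $\Gamma$ \emph{cycle-like} if $D\subseteq(s+H)\cup(-s+H)$ for some $s\in\F$ and some subgroup $H$ of order at most $2d/3$ and index different from $4$. The two cosets are then distinct, so $d$ is even.

\begin{theorem}\label{thm:stab}
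Let $\Gamma$ be a connected Abelian Cayley graph of order $2n$ and degree $d\ge d_0$.
\begin{enumerate}
\item If $2n\ge7d$ and $\Gamma$ is not cycle-like, then $i(\Gamma)\le2^{n+1}\cosh\big(n2^{-d/3+O(d^{7/8})}\big)$.
\item If $0<\epsilon<1$ and $\F$ has no subgroup with order in $[\epsilon d,3d]$, then
\[
i(\Gamma)\le2^{n+1}\cosh\big(n2^{-(1-\epsilon)d/2+O(d^{7/8})}\big).
\]
\end{enumerate}
\end{theorem}

Thus $d\ge(3+\epsilon)\log n$ suffices for \eqref{eq:PY} when $d$ is odd, and the constant $3$ is optimal (Appendix~\ref{app:odd}). By the second part, the conjecture of~\cite{PY} can fail only for groups with a subgroup of order $\Theta(d)$.

Our method needs $d$ to be large, and we have not computed $d_0$. We leave the remaining degrees open.

\begin{conjecture*}
Theorem~\ref{thm:main} holds with $d_0=2$.
\end{conjecture*}

We now introduce the parameter on which the proof turns. Let $(X,Y)$ be the bipartition of $\Gamma^*$ with $0\in X$, so that $X$ is a subgroup of index two. Set $\psi=d^{3/4}$ and $\tau=\lceil d^{7/8}\rceil$. The \emph{cost} of a pair $S\subseteq X$, $T\subseteq Y$ is
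\[
c(S,T)=|X|-\log i(\Gamma^*[S\cup T]).
\]
The pair is \emph{sparse} if $S$ and $T$ are nonempty and $\Gamma^*[S\cup T]$ has maximum degree at most $2\psi$. Let $\kappa$ be the minimum of $d$ and the costs of all sparse pairs. The two main lemmas, both for large $d$, are as follows.

\begin{lemma}\label{lem:count}
Let $\xi=n2^{-\kappa/2+9d^{4/5}}$. Then $i(\Gamma)\le2^{n+1}\cosh\xi$ if $\Gamma$ is bipartite, and $i(\Gamma)\le2^{n+1}\sinh\xi$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:struct}
\begin{enumerate}
\item If $\kappa<d-10\tau$, then $\F$ has a subgroup with order in $[d-\kappa-2\tau,\,3d]$.
\item If $\kappa<2d/3-2\tau$ and $\Gamma$ is not cycle-like, then $2n<7d$ and $\kappa\ge0.41d$. If moreover $\Gamma$ is not exceptional, then $\kappa\ge0.5001d$.
\end{enumerate}
\end{lemma}

\subsection*{Remark}
In~\cite{PY} one sums over $2$-linked subsets of a side, and locating their boundaries costs factors of $\log n$. We sum instead over connected pieces of the boundary, as Galvin and Kahn~\cite{GK} do in $\Z^d$. Such a piece need not separate the graph, so Kneser's theorem does not apply to it directly. We pair it with a translate of itself, and this produces the factor $1/2$ in the exponent of $\xi$.

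\subsection{Organization}
Section~\ref{sec:prelim} lists the tools we use, treats cycle-like graphs, and deduces the results above from the two lemmas. Lemma~\ref{lem:count} is proved in Section~\ref{sec:count} and Lemma~\ref{lem:struct} in Section~\ref{sec:struct}. The appendices contain the examples.

\section{Preliminaries}\label{sec:prelim}

From now on $d$ is large. Implied constants are absolute, and $o(1)$ refers to $d\to\infty$, uniformly in $n$. In the next three theorems, $A$ and $B$ are nonempty subsets of a finite Abelian group.

\begin{theorem}[Pl\"unnecke; see~\cite{TV}]\label{thm:plu}
If $|A+B|\le\sigma|A|$, then $|A'+B+B|\le\sigma^2|A'|$ for some nonempty $A'\subseteq A$.
\end{theorem}

\begin{theorem}[Kneser; see~\cite{TV}]\label{thm:kne}
If $H$ is the stabilizer of $A+B$, then $|A+B|\ge|A+H|+|B+H|-|H|$.
\end{theorem}

\begin{theorem}[Grynkiewicz~\cite{Gry}]\label{thm:gry}
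Let $r(y)=|A\cap(y-B)|$, and let $k\le\min\{|A|,|B|\}$ be a positive integer. Suppose that $\sum_y\min\{r(y),k\}\le k|A|+k|B|-2k^2$. Then there are $A'\subseteq A$ and $B'\subseteq B$ with $|A\setminus A'|+|B\setminus B'|<k$ and $A'+B'=\{y:r(y)\ge k\}$.
\end{theorem}

\begin{theorem}[Lov\'asz~\cite{Lov}, Stein~\cite{Ste}]\label{thm:cover}
Let $A$ be a vertex set in a graph of maximum degree $d$, and let $a>0$. Some $A'\subseteq A$ of size at most $|A|(1+\ln d)/a$ contains a neighbor of every vertex that has at least $a$ neighbors in $A$.
\end{theorem}

We also use the standard fact that, in a graph of maximum degree $\Delta$, a given vertex lies in at most $(e\Delta)^k$ connected sets of size $k$.

For a graph $Q$, let $\nu(Q)$ be its matching number and put $\pi(Q)=|V(Q)|-\log i(Q)$. Thus $2^{-\pi(Q)}$ is the probability that a uniformly random vertex set is independent. The function $\pi$ ignores isolated vertices, is additive over disjoint unions, and does not increase on passing to a subgraph. Moreover,
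\begin{equation}\label{eq:pi}
\pi(Q)\ge\nu(Q)\log\tfrac43,\qquad \pi(Q\cup Q')\le\pi(Q)+\pi(Q'),\qquad \pi(Q\times K_2)\le2\pi(Q).
\end{equation}
The first inequality is immediate. The second is Harris's inequality~\cite{Har} for two decreasing events, and the third is Zhao's inequality $i(Q\times K_2)\ge i(Q)^2$ from~\cite{Zhao}. In this notation,
\begin{equation}\label{eq:cost}
c(S,T)=|Y\setminus T|-|S|+\pi(\Gamma^*[S\cup T]).
\end{equation}

\subsection{Cycle-like graphs}
For real $M,a,b>0$, define $\theta$ by $\sinh\theta=a/(2\sqrt b)$, and put
\[
\Psi^+(M,a,b)=2b^{M/2}\cosh M\theta,\qquad \Psi^-(M,a,b)=2b^{M/2}\sinh M\theta .
\]
The roots of $x^2=ax+b$ are $\sqrt b\,e^{\theta}$ and $-\sqrt b\,e^{-\theta}$. Hence $\alpha^m\pm\beta^m=\Psi^\pm(m,1,2^{d/2}-1)$.

For an integer $M\ge3$, consider tilings of the $M$-cycle by single vertices (monomers) of weight $a$ and adjacent pairs (dominoes) of weight $b$. Their total weight is the trace of $\left(\begin{smallmatrix}a&b\\1&0\end{smallmatrix}\right)^M$, which is $\Psi^+$ for even $M$ and $\Psi^-$ for odd $M$.

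We shall use the fact that $(\ln\cosh x)/x$ increases and $(\ln\cosh x)/x^2$ decreases for $x>0$.

\begin{proposition}\label{prop:est}
Let $h$ be large and $M\ge2$. Put $\epsilon=2^{-h/5}$ and $x=M2^{-h/2-1}$, and let $a=1+\eta$ and $b=2^h-1+\eta$ with $0\le\eta\le\epsilon$. Then
\[
\ln\frac{\Psi^+(M,a,b)}{2^{Mh/2+1}}=\Big(1-\frac4M+O(\epsilon)\Big)\ln\cosh x,\qquad
\frac{\Psi^-(M,a,b)}{2^{Mh/2+1}}=\sinh\big((1+O(\epsilon))x\big).
\]
\end{proposition}

\begin{proof}
We have $M\theta=(1+O(\epsilon))x$, so $\ln\cosh M\theta=(1+O(\epsilon))\ln\cosh x$. Also $(b2^{-h})^{M/2}=e^{-w}$, where $w=(1+O(\epsilon))2x^2/M$. Since $x^2/2=(1+O(x))\ln\cosh x$ for all $x>0$, and $x/M\le\epsilon$, we get $w=(4/M+O(\epsilon))\ln\cosh x$. This proves the first formula. The second follows from $w=O(\epsilon x)$ and $\sinh(M\theta-w)\le e^{-w}\sinh M\theta\le\sinh M\theta$.
\end{proof}

Taking $h=d/2$, $M=m$ and $\eta=0$, we obtain
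\begin{equation}\label{eq:plus}
\ln\frac{\alpha^m+\beta^m}{2^{n+1}}=\Big(1-\frac4m+O(2^{-d/10})\Big)\ln\cosh u,\qquad
\frac{\alpha^m-\beta^m}{2^{n+1}}=\sinh\big((1+o(1))u\big).
\end{equation}

\begin{proposition}\label{prop:cyc}
Every cycle-like $\Gamma$ satisfies the inequality of Theorem~\ref{thm:main}, strictly unless $\Gamma\cong C_m[d/2]$. Every blown-up cycle satisfies it with equality.
\end{proposition}

\begin{proof}
Let $H$ be as in the definition. Put $h=|H|$, $M=2n/h$, $\lambda=2^h-1$ and $r=h-d/2$, so that $0\le r\le h/4$. The cosets of $H$ form a cyclic sequence of $M\ge3$ layers. Edges join consecutive layers only, and each vertex has exactly $r$ non-neighbors in each adjacent layer.

An independent set that misses some layer cuts the cycle into arcs, each consisting of an empty layer followed by $\ell\ge0$ nonempty layers. An arc has one filling if $\ell=0$ and $\lambda$ fillings if $\ell=1$. If $r=0$, then $\Gamma\cong C_m[d/2]$ and no two consecutive layers are nonempty, so $i(\Gamma)=\alpha^m+(-\beta)^m$. This count is also valid for $C_4[d/2]$.

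Suppose that $r\ge1$. A run of $\ell\ge2$ nonempty layers has at most $h2^{r\ell}$ fillings. Indeed, one occupied vertex of the second layer leaves $2^r$ choices for the first layer, and each nonempty layer leaves at most $2^r$ choices for the next. Put $\eta_\ell=h2^{r\ell}\lambda^{-\lfloor\ell/2\rfloor}$, and note that
\[
\eta:=\sum_{\ell\ge2}\eta_\ell=h(1+2^r)\sum_{j\ge1}(4^r/\lambda)^j=O(h2^{-h/4}).
\]
Replace each arc with $\ell\ge2$ by a tile of weight $\eta_\ell$ labeled $\ell$, followed by $\lfloor\ell/2\rfloor$ dominoes of weight $\lambda$. The labeled tile is a monomer for even $\ell$ and a domino for odd $\ell$. The arcs can be recovered from the labeled tiling. Adding the sets that meet every layer, we get
\[
i(\Gamma)\le\Psi^{\pm}(M,1+\eta,\lambda+\eta)+2^n\cdot h2^{-Mh/4},
\]
where the sign is that of $(-1)^M$.

Let $x=M2^{-h/2-1}$. As $M<m$ and $h\ge d/2+1$, we have $x\le u/\sqrt2$. If $M$ is odd, then $h2^{-Mh/4}=o(x)$, and Proposition~\ref{prop:est} gives $i(\Gamma)\le2^{n+1}\sinh(0.8u)$. If $M$ is even, then $\Gamma$ is bipartite, $M\ge6$, and $h2^{-Mh/4}=o(\ln\cosh x)$. Therefore
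\[
\ln\frac{i(\Gamma)}{2^{n+1}}\le\Big(1-\frac4M+o(1)\Big)\ln\cosh x\le0.8\Big(1-\frac4m\Big)\ln\cosh u .
\]
In both cases \eqref{eq:plus} gives the strict inequality.
\end{proof}

\subsection{Proof of the main results from Lemmas~\ref{lem:count} and~\ref{lem:struct}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cyc} we may assume that $\Gamma$ is not cycle-like. Lemma~\ref{lem:struct}(2) then gives $\kappa\ge0.5001d$, so $\xi\le u/d^2$. If $\Gamma$ is not bipartite, Lemma~\ref{lem:count} and \eqref{eq:plus} give $i(\Gamma)<\alpha^m-\beta^m$.

Let $\Gamma$ be bipartite. If $n=d$, then $\Gamma=K_{d,d}$ and $i(\Gamma)=2^{d+1}-1=\alpha^4+\beta^4$. Otherwise $1-4/m\ge1/(d+1)$, and
\[
\ln\frac{i(\Gamma)}{2^{n+1}}\le\ln\cosh\xi\le\frac{\ln\cosh u}{d^2}<\ln\frac{\alpha^m+\beta^m}{2^{n+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $\beta<\alpha\le2^{d/4}+\frac12$, we have $\alpha^m+\beta^m\le2^{n+1}e^u$. This leaves the exceptional graphs that are not cycle-like. For these, $n<3d$ and $\kappa\ge0.41d$, so $\xi^2\le2^{-d/4}\le u$. Now apply Lemma~\ref{lem:count} and $\sinh\xi\le\cosh\xi\le e^{\xi^2}$. Finally, the stated degree condition implies $u\to0$.
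\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Lemma~\ref{lem:struct} gives $\kappa\ge2d/3-2\tau$ in the first case and $\kappa\ge(1-\epsilon)d-10\tau$ in the second. Apply Lemma~\ref{lem:count}.
\end{proof}

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

Let $J$ be a maximal independent set of $\Gamma$. An edge is \emph{vacant} if neither of its ends lies in $J$; every other edge has exactly one end in $J$. Call two vertices \emph{linked} if their distance is at most $20$. When $2n\le d^{12}$, we declare all pairs of vertices to be linked.

Split the set of ends of vacant edges into its connected components $W_1,\dots,W_j$ under this relation. The set $\gamma_i$ of vacant edges inside $W_i$ is a \emph{contour}, and its \emph{size} is $t_i=|\gamma_i|/d$. Counting edges gives
\begin{equation}\label{eq:J}
|J|=n-\sum_i t_i .
\end{equation}

The proof has three components. The first locates a contour approximately.

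\begin{lemma}\label{lem:bdry}
For each vertex $v$ and each $t>0$ there is a family $\mathcal R(v,t)$ of at most $2^{O(t\log^2d/\sqrt d)}$ sets, each of size $O(t\log d/\sqrt d)$, with the following property. If $\gamma$ is a contour of size $t$ whose vertex set $W$ contains $v$, then some $R\in\mathcal R(v,t)$ is contained in $W\cup N(W)$, and $N(R)$ meets every edge of $\gamma$.
\end{lemma}

A \emph{container} is a set $K\subseteq\F$ such that $\Gamma[K]$ has maximum degree at most $\psi$. The second component supplies containers.

\begin{lemma}\label{lem:cont}
For each nonempty $R\subseteq\F$ there is a family $\mathcal K(R)$ of at most $2^{O(|R|d^{1/4}\log d)}$ containers such that every maximal independent set whose vacant edges all meet $N(R)$ lies in a member of $\mathcal K(R)$.
\end{lemma}

Let $K\supseteq J$ be a container. A vertex of $K\setminus J$ has at most $\psi$ neighbors in $J$, so it lies on at least $d-\psi$ vacant edges. Hence $K\setminus J$ is the union of the sets $Z_i=K\cap W_i$, and $|Z_i|\le2t_id/(d-\psi)\le3t_i$.

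Let $Q_i$ be the graph formed by the edges of $\Gamma[K]$ that meet $Z_i$. These graphs are vertex-disjoint and contain all edges of $\Gamma[K]$. As $J$ is maximal, $J\cap V(Q_i)$ is a maximal independent set of $Q_i$ with complement $Z_i$. Let $e_i$ be the number of edges of $\gamma_i$ with no end in $K$, and put
\[
\delta_i=\frac{e_i-e(Q_i)}{d}.
\]
Summing degrees over $Z_i$ gives $d|Z_i|=e(Q_i)+|\gamma_i|-e_i$. Together with \eqref{eq:J}, this yields
\begin{equation}\label{eq:book}
|Z_i|=t_i-\delta_i,\qquad |K|=n-\sum_i\delta_i,\qquad -d\delta_i\le e(Q_i)\le3t_i\psi .
\end{equation}
The third component compares a contour with a sparse pair.

\begin{lemma}\label{lem:double}
If $t_i\le5d$, then $\delta_i+\pi(Q_i)\ge\kappa/2-15\psi$. If $\Gamma$ is bipartite and $j=1$, then $\delta_1+\pi(Q_1)\ge\kappa$.
\end{lemma}

\subsection{Reconstruction: Proof of Lemma~\ref{lem:count} given Lemmas~\ref{lem:bdry}, \ref{lem:cont} and~\ref{lem:double}}

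Extend each independent set $I$ to a maximal one $J$. If $J$ has no contour, then $\Gamma$ is bipartite and $J$ is one of its sides. This accounts for at most $2^{n+1}$ sets $I$.

Otherwise choose $v_i\in W_i$ for each $i$, and call $\{(v_1,t_1),\dots,(v_j,t_j)\}$ the \emph{profile} of $I$. Choose $R_i\in\mathcal R(v_i,t_i)$ by Lemma~\ref{lem:bdry}, and then $K\in\mathcal K(\bigcup_iR_i)$ containing $J$. For a fixed profile, the number of possible tuples $(R_1,\dots,R_j,K)$ is at most
\begin{equation}\label{eq:tuples}
\prod_i2^{O(t_id^{-1/4}\log^2d)}\le\prod_i2^{t_id^{-1/5}} .
\end{equation}
Such a tuple determines every $Q_i$ and $\delta_i$. Indeed, an edge with both ends or neither end in $K$ meets exactly one $W_i$, and that $i$ is the only index for which the edge has an end within distance $2$ of $R_i$.

Fix a profile and a tuple that occur. Let $p_i$ be the proportion of subsets of $V(Q_i)$ that lie in a maximal independent set of $Q_i$ omitting exactly $t_i-\delta_i$ vertices. By \eqref{eq:book}, at most $2^{|K|}\prod_ip_i=2^n\prod_i2^{-\delta_i}p_i$ sets $I$ have this profile and tuple.

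Let $\nu=\nu(Q_i)$. The graph $Q_i$ has at most $3^\nu$ maximal independent sets, because each is determined by its intersection with the vertex set of a fixed maximum matching (see~\cite{STW}). Thus $p_i\le3^\nu2^{-(t_i-\delta_i)}$. We also have $p_i\le2^{-\pi(Q_i)}\le(3/4)^\nu$. Use the first bound if $\nu\le(t_i-\delta_i)/2$ and the second otherwise. This gives $p_i\le(3/4)^{(t_i-\delta_i)/2}$, and so, by \eqref{eq:book},
\[
2^{-\delta_i}p_i\le(3/4)^{t_i/2}\,3^{-\delta_i/2}\le2^{-t_i/5}.
\]
Put $c=\kappa$ if $\Gamma$ is bipartite and $j=1$, and $c=\kappa/2-15\psi$ otherwise. Then $2^{-\delta_i}p_i\le2^{-c}$. This follows from Lemma~\ref{lem:double} when $t_i\le5d$, and from the last display and $c\le d$ when $t_i>5d$.

It remains to sum over profiles, using \eqref{eq:tuples}. Sizes are positive multiples of $1/d$. Splitting the sum at $t=6d$, we find
\[
\sum_t2^{td^{-1/5}}\min\{2^{-t/5},2^{-c}\}\le6d^2\,2^{6d^{4/5}-c}+O(d2^{-d})\le2^{7d^{4/5}-c}.
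\]
Let $\zeta=n2^{-\kappa/2+8d^{4/5}}$. There are $2n$ choices for each $v_i$, and profiles are unordered, so those with $j$ contours contribute at most $2^n\zeta^j/j!$. If $\Gamma$ is bipartite, those with one contour contribute at most $2^n\zeta^2$. In the non-bipartite case, $2^{-n}i(\Gamma)\le e^\zeta-1\le2\sinh\zeta$. In the bipartite case,
\[
2^{-n}i(\Gamma)\le2+\zeta^2+(e^\zeta-1-\zeta)\le2+4(\cosh\zeta-1)\le2\cosh2\zeta .
\]
Since $2\zeta\le\xi$, the lemma follows.\qed

\subsection{Boundaries: Proof of Lemma~\ref{lem:bdry}}

We adapt an argument for odd cutsets in $\Z^d$ due to Galvin and Kahn~\cite{GK}, in the form given by Feldheim and Spinka~\cite{FS}.

For $w\in W$ let $f(w)$ be the number of vacant edges at $w$, so that $\sum_{w\in W}f(w)=2td$. If $ww'$ is vacant and $s\in D$, then the adjacent vertices $w+s$ and $w'+s$ are not both in $J$. Hence
\begin{equation}\label{eq:square}
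f(w)+f(w')\ge d\qquad\text{for all }ww'\in\gamma .
\end{equation}
It is therefore enough to place every $w\in W$ with $f(w)\ge d/2$ in $N(R)$. Let
\[
A=\{w\in W:f(w)\ge\sqrt d\},\qquad A'=\{w\in W:f(w)>d-\sqrt d\}.
\]
Then $|A|\le2t\sqrt d$ and $|A'|\le3t$. By Theorem~\ref{thm:cover} there is $R'\subseteq A$ of size $O(t\log d/\sqrt d)$ such that $N(R')$ contains every vertex with at least $d/4$ neighbors in $A$. Let $R''$ consist of the vertices of $J$ with at least $d/4$ neighbors in $A'$. Each vertex of $A'$ has fewer than $\sqrt d$ neighbors in $J$, so $|R''|\le12t/\sqrt d$. Set $R=R'\cup R''$.

Suppose that $f(w)\ge d/2$ and $w\notin N(R')$. Then $w+s\in W\setminus A$ for at least $d/4$ elements $s\in D$. By maximality, $w$ has a neighbor $x\in J$. For each such $s$, the vertex $x+s$ is outside $J$ and adjacent to $w+s$, so \eqref{eq:square} gives $x+s\in A'$. Thus $x\in R''$ and $w\in N(R)$, as required.

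Let $\mathcal R(v,t)$ consist of all sets $R$ obtained in this way. They are nonempty and have size at most $r=O(t\log d/\sqrt d)$. If $2n\le d^{12}$, there are at most $d^{O(r)}$ of them. Otherwise, note that each vertex of $W$ is within distance $2$ of $R$, and each vertex of $R$ is within distance $1$ of $W$. So $R\cup\{v\}$ is connected in the graph joining vertices at distance at most $24$. That graph has degree $d^{O(1)}$, and again there are at most $d^{O(r)}$ choices.\qed

\subsection{Containers: Proof of Lemma~\ref{lem:cont}}

Put $D_0=D\cup\{0\}$, $B=D_0+D_0$ and $L=R+D_0$. Call a component $C$ of $\Gamma-L$ \emph{small} if $|C|\le|B|/2$, and \emph{large} otherwise.

\emph{The small components contain at most $4|L|$ vertices in total.} For each $z\in B$ fix $s_z\in D_0$ with $z-s_z\in D_0$. If $v$ lies in a small component $C$, then $v+z\notin C$ for at least half of all $z\in B$. For each such $z$, one of $v+s_z$ and $v+z$ lies in $L$. For fixed $z$, at most $2|L|$ vertices $v$ have the latter property. The claim follows by double counting.

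\emph{There are at most $6|R|$ large components.} We combine Theorems~\ref{thm:plu} and~\ref{thm:kne}, following an idea from~\cite{PY}. We may assume that $\Gamma-L$ is disconnected. Let $C$ be large and put $C^\circ=C\setminus(R+B)$. It suffices to show that $|C\setminus C^\circ|\ge|B|/6$, since these sets are disjoint subsets of $R+B$.

This is clear if $|C^\circ|\le|C|/2$, so let $\sigma=|C|/|C^\circ|<2$. As $C^\circ+D_0\subseteq C$, there is a nonempty $A\subseteq C^\circ$ with $|A+B|\le\sigma^2|A|$. Since $A+B\subseteq C\cup L\ne\F$, the stabilizer of $A+B$ is a proper subgroup. The set $B$ contains $0$ and generates $\F$, so it meets at least two cosets of this subgroup. Kneser's theorem now gives
\[
|B|/2\le|A+B|-|A|\le(\sigma^2-1)|C^\circ|\le3(\sigma-1)|C^\circ|=3|C\setminus C^\circ| .
\]

Now let $J$ be as in the lemma, and let $L^+$ be the union of $L$ and the small components. Then $|L^+|\le\ell:=5(d+1)|R|$. A component of $\Gamma-L$ contains no vacant edge, so its intersection with $J$ is determined by the status of any one of its vertices. Hence there are at most $2^{6|R|}$ possibilities for $J\setminus L^+$.

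We finish with the algorithm of Kleitman and Winston~\cite{KW}. Fix an order on $\F$, and start with $J_0=J\setminus L^+$ and $P=L^+\setminus N(J_0)$. While $\Gamma[P]$ has a vertex of degree greater than $\psi$, take the first such vertex $v$ and do the following.
\begin{itemize}
\item If $v\notin J$, delete $v$ from $P$.
\item If $v\in J$, record $v$, add it to $J_0$, and delete $\{v\}\cup N(v)$ from $P$.
\end{itemize}
Throughout, $J\subseteq J_0\cup P$, and no edge inside $J_0\cup P$ meets $J_0$. So the final set $K=J_0\cup P$ is a container that contains $J$. It is determined by $J\setminus L^+$ and the set of recorded vertices, which is a subset of $L^+$ of size at most $\ell/\psi$. The number of outcomes is thus at most $2^{6|R|}(e\psi)^{\ell/\psi}=2^{O(|R|d^{1/4}\log d)}$.\qed

\subsection{Doubling: Proof of Lemma~\ref{lem:double}}

We drop the index $i$. Each end of an edge of $\gamma$ has a neighbor in $J$. So there are $x\in J$ and $z=s_1+s_2+s_3$, with $s_1,s_2,s_3\in D$, such that $x+z\in J$ and $x+s_1\in W$. If $\Gamma$ is bipartite, we may take $x\in X$.

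Suppose first that $j=1$, so that $n-\log i(\Gamma[K])=\delta+\pi(Q)$. If $\Gamma$ is bipartite, then $(K\cap X,K\cap Y)$ is a sparse pair of cost $\delta+\pi(Q)$. Otherwise $(K\times\{0\},K\times\{1\})$ is a sparse pair, and its cost is at most $2\delta+2\pi(Q)$ by \eqref{eq:pi}. This settles the case $j=1$.

Now let $j\ge2$ and $t\le5d$. Then $2n>d^{12}$, and all other contours are at distance more than $20$ from $W$. Let $\Lambda$ be the set of vertices within distance $6$ of $W$. We have $|\Lambda|\le10d^2(d+1)^6\le d^9$.

\emph{Step 1: $\Gamma[\Lambda]$ is bipartite.} Every closed walk uses an even number of non-vacant edges, counted with multiplicity. Consequently, every closed walk of length four uses an even number of edges of $\gamma$, while an odd cycle $\Theta$ in $\Gamma[\Lambda]$ would use an odd number.

For $s\in D$, sum over the closed walks $v,w,w+s,v+s,v$, where $vw$ runs over the edges of $\Theta$. This shows that $\Theta+s$ also uses an odd number of edges of $\gamma$. By iterating, so do all $2n$ translates of $\Theta$. A given edge lies on at most $2|\Theta|$ translates, so $2n\le2d^9\cdot5d^2<d^{12}$, a contradiction.

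Fix a bipartition $(\Lambda_0,\Lambda_1)$ of $\Gamma[\Lambda]$ with $x\in\Lambda_0$. If $\Gamma$ is bipartite, take $\Lambda_0=\Lambda\cap X$. Otherwise identify each $v\in\Lambda_k$ with $(v,k)$. In both cases $\Gamma[\Lambda]$ is a subgraph of $\Gamma^*$, with $\Lambda_0\subseteq X$ and $\Lambda_1\subseteq Y$.

\emph{Step 2: a counting identity.} For $a\in\F$ put
\[
g_a(v)=1-\mathbf 1_K(v)-\mathbf 1_K(v+a),\qquad G_a=\sum_{v\in\Lambda}g_a(v).
\]
Let $s\in D$. If $g_s(v)\ne0$, then the edge $\{v,v+s\}$ meets the vertex set of some contour. So $g_s$ vanishes at all vertices whose distance from $W$ is between $2$ and $19$. Hence $G_s$ is unchanged if $\Lambda$ is translated by a sum of at most two generators. Summing the identity
\[
g_s(v)+g_s(v+s')=g_{s'}(v)+g_{s'}(v+s)
\]
over $\Lambda$ now gives $G_s=G_{s'}$ for all $s,s'\in D$. Since $\sum_{s\in D}G_s=2d\delta$ by the definition of $\delta$, each $G_s$ equals $2\delta$. Finally,
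\begin{equation}\label{eq:tele}
g_z(v)=g_{s_1}(v)-g_{s_2}(v+s_1)+g_{s_3}(v+s_1+s_2),
\end{equation}
and therefore $G_z=2\delta$.

\emph{Step 3: a sparse pair.} For $k\in\{0,1\}$ let
\[
S_k=\{v\in\Lambda_k:v\in K,\ v+z\in K\},\qquad F_k=\{v\in\Lambda_k:v\notin K,\ v+z\notin K\}.
\]
Step 2 says that $|F_0|+|F_1|-|S_0|-|S_1|=2\delta$.

Let $v\in S_k$ and $s\in D$. By \eqref{eq:tele}, both $v$ and $v+z$ are within distance $3$ of $W$. In particular, $v+s\in\Lambda_{1-k}$. If $v+s\notin F_{1-k}$, then $v+s\in K$ or $v+s+z\in K$, and so the edge $\{v,v+s\}$ belongs to $Q\cup(Q-z)$.

For $k=1$, this gives $d|S_1|\le d|F_0|+2e(Q)$. By \eqref{eq:book}, it follows that $|F_1|-|S_0|\le2\delta+30\psi$. For $k=0$, it shows that every edge of $\Gamma^*$ between $S_0$ and $T=Y\setminus F_1$ comes from $Q\cup(Q-z)$, a graph of maximum degree at most $2\psi$. Also $x\in S_0$, and $T\neq\emptyset$ because $|F_1|\le d^9<n$. So $(S_0,T)$ is sparse, and \eqref{eq:pi} and \eqref{eq:cost} give
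\[
\kappa\le c(S_0,T)\le2\delta+30\psi+2\pi(Q).
\]
This proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:struct}}\label{sec:struct}

We work in $\Gamma^*$ and write $D$ for its generating set. In both parts $\kappa<d-10\tau$, so there is a sparse pair $(S,T)$ of cost $\kappa$.

\subsection{A periodic pair: Proof of part (1)}
Let $Q=\Gamma^*[S\cup T]$ and $\delta=|Y\setminus T|-|S|$, so that $\delta\le\kappa$. Counting the edges at $S$ gives $\delta\ge-e(Q)/d$, and K\H{o}nig's theorem gives $e(Q)\le2\psi\nu(Q)$. Hence $d\ge\kappa\ge0.4\nu(Q)$ by \eqref{eq:pi} and \eqref{eq:cost}, and so $e(Q)\le5\psi d\le5\tau^2$.

A vertex of $S$ has at least $d-2\psi$ neighbors in $Y\setminus T$, so $|S|\ge d-2\psi-\delta\ge\tau$. Writing $r(y)=|N(y)\cap S|$, we have
\[
\sum_y\min\{r(y),\tau\}\le\tau(|S|+\delta)+e(Q)\le\tau|S|+\tau d-5\tau^2 .
\]
Theorem~\ref{thm:gry} provides $S'\subseteq S$ and $D'\subseteq D$, each omitting fewer than $\tau$ elements, such that $F:=S'+D'=\{y:r(y)\ge\tau\}$. Since $2\psi<\tau$, the set $F$ is disjoint from $T$.

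Let $H\le X$ be the stabilizer of $F$, let $h=|H|$, and suppose that $D'$ meets $j$ cosets of $H$. Define
\[
S^*=S'+H,\qquad T^*=Y\setminus F,\qquad Q^*=\Gamma^*[S^*\cup T^*],\qquad \delta^*=|F|-|S^*| .
\]
Then $S^*+D'=F$, and $\delta^*$ is a multiple of $h$. All but at most $\tau$ vertices of $S\cup T$ lie in $S^*\cup T^*$. Using this and Kneser's theorem, we get
\begin{equation}\label{eq:star}
c^*:=\delta^*+\pi(Q^*)\le\kappa+\tau,\qquad \delta^*\ge(j-1)h,\qquad jh\ge d-\tau .
\end{equation}
In particular, $h\ge d-\kappa-2\tau$.

If $Q^*$ has an edge, then its translates by $H$ form a matching in $Q^*$, so $\pi(Q^*)\ge h\log\frac43$. If $Q^*$ has no edge, then $N(S^*)=F\ne Y$, and connectivity forces $\delta^*>0$, that is, $\delta^*\ge h$. In either case
\begin{equation}\label{eq:h}
c^*\ge h\log\tfrac43>0.415h ,
\end{equation}
so $h\le3d$. As $X$ is isomorphic to a subgroup of $\F$, part (1) follows.

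\subsection{Counting cosets: Proof of part (2)}
Now $c^*<2d/3-\tau$. If $j\ge3$, then \eqref{eq:star} gives $c^*\ge\frac23(d-\tau)$, which is impossible.

Suppose that $j=2$, so that $h\ge(d-\tau)/2$. An edge in $Q^*$ would give $c^*\ge1.415h>2d/3$. So $Q^*$ has no edge, and $S^*+D=F$. By Kneser's theorem, $|D+H|-h\le\delta^*<2h$. Thus $D$ meets exactly two cosets of $H$, and $h\le\delta^*<2d/3$.

The set $F\ne Y$ contains at least two cosets, so $H$ has index at least $6$. Two involutions generate an Abelian group of order at most $4$. Since $D$ is symmetric and generates, its two cosets must therefore be $s+H$ and $-s+H$ for some $s$. If $\Gamma$ is bipartite, it is cycle-like. If not, project to $\F$. The quotient by the image of $H$ is generated by the image of $s$, and has odd order because $\Gamma$ is not bipartite. Again $\Gamma$ is cycle-like, contrary to the hypothesis.

Hence $j=1$. Then $h\ge d-\tau>c^*$, so $\delta^*=0$. Write $D'\subseteq s+H$. As $|D'|>d/2$, the sets $D'$ and $-D'$ intersect, and so $H'=H\cup(s+H)$ is a subgroup. Call its cosets \emph{blocks}. Each block has $h$ vertices on each side. Since $F=S^*+s$, the set $P=S^*\cup F$ is a union of blocks, and it is nonempty and proper.

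Consider the simple graph in which two blocks are adjacent if an edge of $\Gamma^*$ joins them. An edge from a block $U\subseteq P$ to a block $U'\not\subseteq P$ yields a perfect matching in $Q^*$ between $U\cap X$ and $U'\cap Y$.

Suppose that there are at least three blocks. The block graph is finite, connected and vertex-transitive, so it has no cut vertex and hence no bridge. Thus two of its edges leave $P$. It follows that $Q^*$ contains either $2h$ disjoint edges or $h$ disjoint paths with two edges. Therefore
\[
c^*\ge h\min\{2\log\tfrac43,\ \log\tfrac85\}>0.678h>2d/3,
\]
a contradiction.

So there are two blocks, and $\Gamma^*$ has $4h$ vertices. By \eqref{eq:star} and \eqref{eq:h}, we have $2n\le4h<7d$ and $\kappa\ge h\log\frac43-\tau\ge0.41d$. The graph $Q^*$ is bipartite, has $2h$ vertices, and is regular of degree $q=|D\setminus H'|\ge1$.

If $q\ge2$, then $Q^*$ has a $2$-regular spanning subgraph, so $i(Q^*)\le7^{h/2}$ by \eqref{eq:KZ}. This gives $c^*>0.596h$, and so $\kappa\ge0.59d$. If $q=1$, then the only generator outside $H'$ is an involution, and $\Gamma^*$ is a prism. Unless $\Gamma$ is exceptional, we then have $4h\ge4.82d$, and
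\[
\kappa\ge1.205\,d\log\tfrac43-\tau\ge0.5001d ,
\]
because $1.205\log\frac43=0.50012\ldots$. This completes the proof.\qed

\appendix

\section{Prisms with many independent sets}\label{app:prism}

Let $\Gamma_0$ be a connected bipartite Abelian Cayley graph of degree $d-1$ with sides of size $h$, where $d-1\le h\le4.81d/4$. Such graphs exist on $\Z_h\times\Z_2$. The prism $\Gamma=\Gamma_0\,\square\,K_2$ is a bipartite Abelian Cayley graph of degree $d$ and order $2n=4h$.

The two copies of one side of $\Gamma_0$ induce a matching with $h$ edges. Exactly $3^h-2^{h+1}+1$ independent sets of this matching meet both sides of $\Gamma$. Hence, for large $d$,
\[
i(\Gamma)\ge2^{n+1}+3^h-2^{h+1}\ge2^{n+1}\big(1+2^{-0.4995d}\big).
\]
On the other hand, $m<10$, so \eqref{eq:plus} gives $\alpha^m+\beta^m=2^{n+1}(1+O(2^{-d/2}))$. Thus each of these prisms violates the inequality of Theorem~\ref{thm:main}.

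\section{Cayley graphs of odd degree}\label{app:odd}

Let $d$ be large and odd, let $h=\lceil d/3\rceil$, and let $\ell\ge4$ be even. In $\Z_\ell\times\Z_2\times\Z_h$, take the generators $\{(1,0),(-1,0),(0,1)\}\times\Z_h$. The resulting graph is a blown-up circular ladder with $n=\ell h$. With $\lambda=2^h-1$, its number of independent sets is
\[
\operatorname{tr}\begin{pmatrix}1&\lambda&\lambda\\1&0&\lambda\\1&\lambda&0\end{pmatrix}^{\ell}.
\]
The eigenvalues of this matrix are $-\lambda$ and the two real roots of $x^2=2^hx+\lambda$. The larger root exceeds $2^h+\frac12$.

If $3h=d+1$, delete the generator $(0,1,0)$. If $3h=d+2$, delete $\pm(1,0,0)$. This leaves a connected Cayley graph $\Gamma$ of degree $d$, and deleting edges destroys no independent set. Since $\ell$ is even,
\[
i(\Gamma)\ge2^n\big(1+2^{-h-1}\big)^{n/h}=2^n\exp\big(n2^{-d/3-O(\log d)}\big).
\]
So the exponent $d/3$ in Theorem~\ref{thm:stab}(1) is optimal, and \eqref{eq:PY} fails for these graphs when $d\le(3-\epsilon)\log n$.

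\end{document}
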